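\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\Large \bf On a Gopakumar-Vafa form of the Chern-Simons partition function on the whole Vogel plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{1cm}

{\small {\bf Abstract.} We show that the universal partition function of Chern-Simons theory on the three-sphere is a ratio of triple sine functions on the whole Vogel plane. This was known on four lines, while quadruple sines were used elsewhere. The new formula gives a convergent refined Gopakumar-Vafa series with ten terms, up to elementary terms and an explicit non-perturbative remainder. The series is the equivariant Gromov-Witten potential of one toric Calabi-Yau fivefold, the same for all gauge groups, whose equivariant parameters are Vogel's parameters. We also find all points where the answer can be simplified. Double sines suffice on exactly five non-trivial lines, and for three of them, including the subexceptional one, this is new. A single refined string suffices exactly on two infinite families of lines. A single unrefined string suffices only on the classical lines and three trivial ones, and so not on the exceptional line.}

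\section{Introduction}

This paper is about the partition function of Chern-Simons theory on $S^3$ \cite{W1}, regarded as a function on Vogel's plane. A point of this plane is a triple $(\alpha,\beta,\gamma)$ up to scale and permutations, and the simple Lie algebras occupy the points of Table \ref{tab:V} \cite{V0}. We always take $\alpha,\beta,\gamma$ real and non-zero. We put $t=\alpha+\beta+\gamma$ and $\delta=\kappa+t$, where $\kappa$ is the level.

\begin{table}[h]\caption{Vogel's parameters}\label{tab:V}
\begin{tabular}{|l|c|c|c|l|}
\hline Algebra & $\alpha$ & $\beta$ & $\gamma$ & Line\\
\hline $SU(N)$ & $-2$ & $2$ & $N$ & $\alpha+\beta=0$\\
\hline $SO(N),\ Sp(-N)$ & $-2$ & $4$ & $N-4$ & $2\alpha+\beta=0$\\
\hline $G_2,F_4,E_6,E_7,E_8$ ($n=-\frac23,1,2,4,8$) & $-2$ & $n+4$ & $2n+4$ & $\gamma=2\alpha+2\beta$\\
\hline
\end{tabular}
\end{table}

We write
\[
[u]=2\sinh\frac{ux}{2},\qquad \{u\}=2\cosh\frac{ux}{2}.
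\]
The universal quantum dimension of the adjoint representation \cite{MV} and the universal partition function \cite{M13} are
\begin{gather}
f(x)=\frac{[\alpha-2t][\beta-2t][\gamma-2t]}{[\alpha][\beta][\gamma]},\label{f}\\
-\ln Z=\frac{f(0)}{2}\ln\frac{\delta}{t}+\int_0^\infty\frac{dx}{x}\,\frac{f(x/2\delta)-f(x/2t)}{e^x-1}.\label{Z}
\end{gather}
(Our $f(x)$ is $f(2x)$ of those papers.)

Mkrtchyan \cite{SGV}, building on \cite{M13-2}, expressed $Z$ through multiple sine functions $S_r$. He obtained triple sines on the two classical lines, and double sines on the exceptional line $Exc$ and on the line $F$, $\gamma=\alpha+\beta$. From these he derived series of Gopakumar-Vafa (GV) type \cite{GV}. At a general point he obtained quadruple sines. Their expansion has three sines in the denominator, which is not the GV structure, and he asked whether some universal topological string stands behind it. He also asked whether the two string couplings which he found on $Exc$ can be replaced by one.

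Later work treated non-perturbative terms \cite{KM} and refined theories \cite{AM21,AM22,AM23}. The paper closest to ours is \cite{M20}. There the answers on $Exc$ and $F$ are rewritten as a single \emph{refined} string, with no manifold identified, and the existence of an unrefined dual is left open. To our knowledge, away from these four lines the quadruple sine formula has remained the best available.

Our results are the following. Table \ref{tab:ten} defines ten sets $(a_j,b_j,c_j,v_j)$, one for each entry of its last column.

\begin{table}[h]\caption{The ten terms}\label{tab:ten}
\begin{tabular}{|c|c|l|}
\hline $(a_j,b_j)$ & $c_j$ & $v_j$\\
\hline $(\beta,-\gamma)$ & $\alpha$ & $\beta-\gamma$\\
\hline $(\beta,\gamma)$ & $\alpha$ & $4\alpha+3\beta+3\gamma$\\
\hline $(\alpha,-\beta)$ & $\gamma$ & $\alpha+\beta,\quad \alpha-\beta+2\gamma$\\
\hline $(\alpha,\beta)$ & $\gamma$ & $3\alpha+3\beta+2\gamma,\quad 5\alpha+3\beta+4\gamma$\\
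\hline $(\alpha,-\gamma)$ & $\beta$ & $\alpha+3\gamma,\quad \alpha+2\beta+\gamma$\\
\hline $(\alpha,\gamma)$ & $\beta$ & $3\alpha+2\beta+\gamma,\quad 5\alpha+4\beta+5\gamma$\\
\hline
\end{tabular}
\end{table}

{\bf 1. Triple sines suffice everywhere} (Section \ref{sec:triple}):
\begin{equation}\label{main}
Z=\frac{P(\delta)}{P(t)},\qquad
P(\delta)=\prod_{j=1}^{10}S_3\left(\frac{|a_j|+|b_j|+|v_j|}{2}\,\Big|\,|a_j|,|b_j|,2\delta\right)^{-\sgn(a_jb_j)}.
\end{equation}
The normalization at $\delta=t$ makes sense if $t>0$ and some parameter is negative, as for all simple Lie algebras. On the rest of the plane only the dependence of $Z$ on $\delta$ is defined, and it is again given by $P(\delta)$.

{\bf 2. GV form} (Section \ref{sec:GV}). Put $\hbar=i\pi/\delta$, $Q_j=e^{\hbar|v_j|/2}$ and
\begin{equation}\label{Phi}
\Phi=\sum_{j=1}^{10}\sum_{n=1}^\infty\frac{Q_j^n}{4n\,\sinh(n\hbar a_j/2)\,\sinh(n\hbar b_j/2)}.
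\end{equation}
Fix Vogel's parameters, and let $\delta$ be large on a ray with $-\pi/2<\arg\delta<0$. Then $\Phi$ converges absolutely, and
\begin{equation}\label{GVform}
\ln Z=\Phi+C_1\delta+C_0+C_{-1}\delta^{-1}+R,\qquad R=O\big(e^{-2\eta|\Im\delta|}\big)
\end{equation}
for every $0<\eta<2\pi/\max(|\alpha|,|\beta|,|\gamma|)$. The $C_i$ do not depend on $\delta$, and $R$ is the integral (\ref{R}).

{\bf 3. A universal string} (Section \ref{sec:CY}). There is a smooth connected toric Calabi-Yau fivefold $Y$, with an action of $(\CC^*)^3$ preserving its volume form, whose all-genus equivariant Gromov-Witten potential in non-zero degrees is (\ref{Phi}). Here $\alpha,\beta,\gamma$ are the equivariant parameters, $\hbar$ counts the genus, and the $Q_j$ count the degrees. We use the formulation of the refined string on fivefolds, and the conifold formula, of Brini and Schuler \cite{BS}.

{\bf 4. Double sines} (Section \ref{sec:double}) suffice if and only if
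\begin{equation}\label{crit}
2\alpha\in\ZZ\beta+\ZZ\gamma,\qquad 2\beta\in\ZZ\gamma+\ZZ\alpha,\qquad 2\gamma\in\ZZ\alpha+\ZZ\beta.
\end{equation}
So the order of the sines in (\ref{main}) cannot be lowered at a general point. Up to permutations, (\ref{crit}) holds identically on eight lines. Three of them are trivial:
\begin{equation}\label{triv}
\alpha+\beta+\gamma=0,\qquad \alpha+2\beta+2\gamma=0,\qquad \alpha+\beta+2\gamma=0,
\end{equation}
with $f=1$, $f=0$ and $f=[3\gamma]/[\gamma]$ respectively. The other five are $Exc$, $F$ and
\[
\gamma=\alpha+2\beta,\qquad 2\gamma=\alpha+2\beta,\qquad 2\gamma=\alpha+\beta.
\]
One formula, (\ref{five}), gives $Z$ on all five.

{\bf 5. One string} (Section \ref{sec:one}). Call a point irrational if $\alpha,\beta,\gamma$ are not all commensurable. At an irrational point, $Z$ has the form of a single refined string, in the sense of (\ref{one}), if and only if, up to permutations,
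\begin{equation}\label{fam}
2\alpha+2\beta=n\gamma\quad\text{or}\quad\alpha+2\beta=n\gamma,\qquad n\in\ZZ.
\end{equation}
It has the form of a single unrefined string if and only if the point lies on a classical line ($n=0$) or on one of the lines (\ref{triv}).

In Section \ref{sec:ref} we find the values of the refinement parameter for which triple sines suffice in refined Chern-Simons theory. In the Conclusion we discuss what remains open.

\section{Partition function and multiple sine functions}\label{sec:dict}

The passage from terms of $f$ to sine functions is the method of \cite{M13-2,SGV}. We need it in both directions, so we set it up in full.

Let $h(x)$ be smooth for $x>0$, meromorphic at $0$ and exponentially decreasing at $+\infty$. Define, by analytic continuation in $s$,
\[
\Psi(h)=\frac{d}{ds}\Big|_{s=0}\ \frac{1}{\Gamma(s)}\int_0^\infty x^{s-1}h(x)\,dx.
\]
This functional is linear, and it equals $\int_0^\infty h\,dx/x$ if $h(0)=0$. Barnes' gamma functions, in the normalization of \cite{Rui}, and the multiple sines are
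\begin{gather*}
\ln\Gamma_r(z|\underline a)=\Psi\left(\frac{e^{-zx}}{\prod_{i=1}^r(1-e^{-a_ix})}\right),\\
S_r(z|\underline a)=\frac{\Gamma_r(a_1+\dots+a_r-z|\underline a)^{(-1)^r}}{\Gamma_r(z|\underline a)}.
\end{gather*}
For an even meromorphic function $G$, with no poles and at most exponential growth for $x>0$, and for large $\Re\delta$, put
\[
W_G(\delta)=\exp\left(-\Psi\left(\frac{G(x)}{e^{2\delta x}-1}\right)\right).
\]
Then $W_{G+G'}=W_GW_{G'}$. Differentiating $(2\delta)^{-s}\zeta(s)$ gives $W_1=(\pi/\delta)^{1/2}$. Subtract $f(0)$ from both terms of the numerator in (\ref{Z}) and rescale $x$ in each of them. This turns (\ref{Z}) into
\begin{equation}\label{ZW}
Z=W_f(\delta)/W_f(t).
\end{equation}

For $t>0$ we have $f=O(e^{\nu x})$, where
\[
\nu=\frac12\sum_{u=\alpha,\beta,\gamma}\big(|2t-u|-|u|\big)=3t-\sum_{u=\alpha,\beta,\gamma;\ u>0}\min(u,2t).
\]
If some parameter is negative, the positive ones add up to more than $t$. Then $\nu<2t$, and $W_f(t)$ is finite. At the remaining points of the plane we understand by $Z$ the function $W_f(\delta)$. The sign $\doteq$ will mean equality up to a non-zero factor independent of $\delta$.

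Let $a_1,\dots,a_r>0$ and $z=(v+\sum a_i)/2>0$. We claim that
\begin{equation}\label{block}
G=\frac{e^{vx/2}+(-1)^re^{-vx/2}}{[a_1]\cdots[a_r]}\quad\Longrightarrow\quad
W_G=\Big(S_{r+1}(z|\underline a,2\delta)\,\Gamma_r(z|\underline a)\Big)^{(-1)^r}.
\end{equation}
Indeed, by the definition of $\Gamma_{r+1}$,
\[
-\ln W_G=\ln\Gamma_{r+1}\Big(2\delta+\sum a_i-z\,\Big|\,\underline a,2\delta\Big)+(-1)^r\ln\Gamma_{r+1}(2\delta+z|\underline a,2\delta).
\]
Now use $\Gamma_{r+1}(2\delta+z|\underline a,2\delta)=\Gamma_{r+1}(z|\underline a,2\delta)/\Gamma_r(z|\underline a)$ and the definition of $S_{r+1}$.

For example, for $SU(N)$ one has $f=(\{4N\}-\{0\})/[2]^2-1$. Then (\ref{block}) gives $Z\doteq\sqrt\delta\,S_3(2N+2|2,2,2\delta)/S_3(2|2,2,2\delta)$, as in \cite{SGV}.

Conversely, \emph{if $W_G\doteq1$, then $G=0$.} Let $G=\sum_m G_mx^{2m}$ near $0$. Treating the finitely many terms with $m\le0$ exactly, and the rest by Watson's lemma, we get for $\delta\to+\infty$
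\[
-\ln W_G\sim\sum_{m<0}\frac{G_m\,\zeta'(2m)}{|2m|!\,(2\delta)^{2m}}+\frac{G_0}{2}\ln\frac\delta\pi+\sum_{m>0}\frac{G_m\Gamma(2m)\zeta(2m)}{(2\delta)^{2m}}.
\]
The trivial zeros of $\zeta$ are simple, so this expansion is constant only if all $G_m$ vanish.

By a \emph{sine representation} we mean a finite product, valid for large $\delta$,
\[
Z\doteq\delta^{k_0}\prod_i S_{r_i+1}(z_i|\underline a^{(i)},2\delta)^{k_i},
\]
with real $k_i$ and positive $z_i$, $\underline a^{(i)}$, all independent of $\delta$. Its \emph{order} is the largest $r_i+1$. The final formulae of \cite{SGV} are all of this kind. Let $\EE$ be the ring of finite complex linear combinations of the functions $e^{ux}$, $u\in\RR$. Then \emph{$Z$ has a sine representation with given sets of periods $\underline a$ (together with factors $S_1$) if and only if}
\begin{equation}\label{dict}
f\in\EE+\sum_{\underline a}\frac{\EE}{[a_1]\cdots[a_r]}.
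\end{equation}
To prove this, suppose first that a representation is given. By (\ref{block}) it equals $W_G$, up to a constant, for some $G$ in the right side of (\ref{dict}). Then $W_{f-G}\doteq1$, so $f=G$. If instead (\ref{dict}) holds, take the real part and symmetrize under $x\to-x$. Each monomial becomes a constant or a multiple of a function (\ref{block}) with $v\ge0$, and we get a representation.

\section{Universal partition function as a ratio of triple sine functions}\label{sec:triple}

The three denominators in (\ref{f}) are the source of the quadruple sines. The point is that the arguments in the numerator are integer combinations of those in the denominator, and this allows one to remove a denominator. We use
\begin{equation}\label{prod}
\begin{gathered}
[u][v]=\{u+v\}-\{u-v\},\qquad \{u\}\{v\}=\{u+v\}+\{u-v\},\\
\{v\}[u]=[v+u]-[v-u].
\end{gathered}
\end{equation}
Since $2t-\alpha=\alpha+2\beta+2\gamma$, the last relation gives the telescoping sum
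\[
[2t-\alpha]=[\alpha]+\{\alpha+\gamma\}[\gamma]+\{\alpha+\beta+2\gamma\}[\beta].
\]
The first relation gives $-[2t-\beta][2t-\gamma]=\{\beta-\gamma\}-\{3t+\alpha\}$. Together they yield the key identity
\begin{equation}\label{key}
f=\big(\{\beta-\gamma\}-\{3t+\alpha\}\big)\left(\frac{1}{[\beta][\gamma]}+\frac{\{\alpha+\gamma\}}{[\alpha][\beta]}+\frac{\{\alpha+\beta+2\gamma\}}{[\alpha][\gamma]}\right).
\end{equation}
Expanding by the second relation, we get $2+4+4$ terms, namely those of Table \ref{tab:ten}:
\begin{equation}\label{ten}
f=-\sum_{j=1}^{10}\frac{\{v_j\}}{[a_j][b_j]}.
\end{equation}

Apply (\ref{block}), with $r=2$, to each term. For large $\Re\delta$ we obtain
\[
W_f(\delta)=P(\delta)\prod_{j=1}^{10}\Gamma_2\left(\frac{|a_j|+|b_j|+|v_j|}{2}\,\Big|\,|a_j|,|b_j|\right)^{-\sgn(a_jb_j)}.
\]
The last product is finite, non-zero and independent of $\delta$. The function $P$ is meromorphic for $\Re\delta>0$, and $W_f$ is holomorphic and non-zero for $2\Re\delta>\max(\nu,0)$. So the equality holds in this whole half-plane, and any zeros of separate factors of $P$ cancel there. Substituting into (\ref{ZW}), we arrive at (\ref{main}).

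The number ten is minimal in the following sense. \emph{If $\alpha,\beta,\gamma$ are linearly independent over $\QQ$, then any identity of the shape (\ref{ten}), in which each pair $a_j,b_j$ consists up to signs of two different Vogel parameters, has at least ten terms.} To see this, multiply such an identity by $[\alpha][\beta][\gamma]$. By (\ref{prod}) it becomes
\begin{equation}\label{chain}
\sum_{u\in U}[u]=\sum_j\pm\big([v_j+c_j]-[v_j-c_j]\big),
\end{equation}
where $c_j$ is the third parameter and $U$ consists of $t+2\alpha$, $t+2\beta$, $t+2\gamma$ and $-5t$. These four points lie in the cubic lattice $t+2(\ZZ\alpha+\ZZ\beta+\ZZ\gamma)$. Let $d$ be the distance along its edges. Put $\varphi(u)=\frac12\big(d(u,-U)-d(u,U)\big)$ on the lattice, and $\varphi=0$ off it. Since $\varphi$ is odd, $[u]\mapsto\varphi(u)$ extends to a linear functional. Every point of $U$ is at distance $5$ from $-U$, so this functional equals $10$ on the left side of (\ref{chain}). On each term of the right side it is at most $1$, which proves the claim.

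\section{Gopakumar-Vafa form at an arbitrary point of Vogel's plane}\label{sec:GV}

The GV series comes from one ray of poles in the integral for the triple sine, as in \cite{LV,SGV,KM}. Taking $\delta$ complex separates this ray from the others and makes the series convergent. According to \cite{Nar}, for $\Re\omega_i>0$ and $0<\Re z<\Re(\omega_1+\omega_2+\omega_3)$,
\[
\ln S_3(z|\underline\omega)=-\frac{\pi i}{6}B_{33}(z|\underline\omega)-\int_{\RR+i0}\frac{dx}{x}\,\frac{e^{zx}}{\prod_{i}(e^{\omega_ix}-1)}.
\]
Here $B_{33}/6$ is the coefficient of $x^0$ in $e^{zx}/\prod_i(e^{\omega_ix}-1)$. It is a linear combination of $\omega_3$, $1$ and $\omega_3^{-1}$. So (\ref{main}) gives, for large $\Re\delta$,
\begin{gather*}
\ln Z=C_1\delta+C_0+C_{-1}\delta^{-1}+\int_{\RR+i0}\frac{dx}{x}\,\frac{H(x)}{e^{2\delta x}-1},\\
H(x)=\sum_{j=1}^{10}\frac{e^{|v_j|x/2}}{[a_j][b_j]}.
\end{gather*}
The function $H$ decreases exponentially as $\Re x\to-\infty$. Its poles in the upper half-plane lie on the imaginary axis, above the point $i\eta$.

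Let $\arg\delta=-\theta$. The other poles in the upper half-plane are $x=n\hbar$, $n\geq1$, on the ray $\arg x=\pi/2+\theta$. Let $V$ be the contour which comes from infinity to $i\eta$ along the ray $x=i\eta+\rho e^{i(\pi+\theta)/2}$, $\rho\ge0$, and leaves along the ray $x=i\eta+\rho$. The poles between $\RR+i0$ and $V$ are exactly the points $n\hbar$.

We move the contour to $V$. On the left we use the arcs $|x|=(n+\frac12)|\hbar|$, on which $1/(e^{2\delta x}-1)$ is bounded and $H$ is exponentially small. On the right the integrand decreases exponentially in the strip $0\le\Im x\le\eta$, because $\Re\delta$ is large. The pole $n\hbar$ contributes $H(n\hbar)/n$. These contributions add up to $\Phi$, and the sum converges absolutely since $\Re\hbar<0$. What is left is
\begin{equation}\label{R}
R=\int_V\frac{dx}{x}\,\frac{H(x)}{e^{2\delta x}-1}.
\end{equation}
On the two rays of $V$ we have, respectively,
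\[
\Re(\delta x)=\eta|\Im\delta|+\rho|\delta|\sin\frac\theta2,\qquad \Re(\delta x)=\eta|\Im\delta|+\rho|\delta|\cos\theta.
\]
The function $H(x)/x$ does not depend on $\delta$, and it grows at most exponentially on $V$. Hence $R=O(e^{-2\eta|\Im\delta|})$, and (\ref{GVform}) is proved.

Thus no term has three sines in the denominator. Each of the ten terms of $\Phi$ is the free energy of a refined string with one BPS state of spin $(0,0)$, and with Nekrasov parameters $\hbar a_j$ and $\hbar b_j$.

\section{Universal topological string on a Calabi-Yau fivefold}\label{sec:CY}

The terms of $\Phi$ have different pairs of Nekrasov parameters. This is natural on a fivefold, where such parameters are tangent weights and may vary from curve to curve. For a Calabi-Yau fivefold $Y$ with a torus action preserving the volume form, the potential of \cite{BS} is
\begin{equation}\label{GW}
\sum_{C\neq0}Q^C\sum_{g\ge0}\hbar^{2g-2}N_{g,C},\qquad N_{g,C}=\int_{[\overline M_g(Y,C)]^{\rm vir}}1.
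\end{equation}
The integral is defined by localization, and it is homogeneous of degree $2g-2$ in the weights.

First take $X\times\CC^2$, where $X$ is the resolved conifold $\mathcal O(-1)^{\oplus2}\to\PP^1$. Let a three-dimensional torus act with tangent weights
\begin{equation}\label{wts}
(c;\,-a,\,-c-b;\,a,\,b)\ \text{ at }0,\qquad(-c;\,c-a,\,-b;\,a,\,b)\ \text{ at }\infty,
\end{equation}
listed in the order: base; fibre; $\CC^2$. In degree $n$ we have
\begin{equation}\label{con}
\sum_{g}\hbar^{2g-2}N_{g,n}=\frac{1}{4n\,\sinh(n\hbar a/2)\sinh(n\hbar b/2)}.
\end{equation}
For $c=0$ this is Theorem A1 of \cite{BS}. It remains to see that $N_{g,n}$ does not depend on $c$. Actions with two opposite weights at each fixed point were studied by Schuler \cite{Sch}, who evaluates strip geometries by the topological vertex. We borrow from that work the use of Mumford's relation at each vertex, and give a short direct argument.

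Write $\Lambda(w)=w^g-\lambda_1w^{g-1}+\dots+(-1)^g\lambda_g$, where $\lambda_i$ are the Hodge classes. The quantity $ab\,N_{g,n}$ is the integral of $\Lambda(a)\Lambda(b)$ over the virtual class of the proper space $\overline M_g(X,n)$. Hence it is a polynomial in $a,b,c$, and it is enough to show that it stays bounded as $c\to\infty$.

By virtual localization \cite{GP}, $N_{g,n}$ is a finite sum over graphs of products of edge and vertex factors. An edge of degree $d$ gives a product of $2d-2$ linear forms divided by $ab\,c^{2d}$, which is $O(c^{-2})$. A vertex of genus $h$, with $m$ edges of degrees $d_i$, gives
\[
\int_{\overline M_{h,m}}\frac{\prod_w\Lambda(w)\,w^{m-1}}{\prod_{i=1}^m(\pm c/d_i-\psi_i)}.
\]
Here $w$ runs over the five weights (\ref{wts}), and the usual conventions apply to $(h,m)=(0,1),(0,2)$. At the point $0$, Mumford's relation $\Lambda(a)\Lambda(-a)=(-1)^ha^{2h}$ \cite{Mum} reduces the contribution of $w=\pm a$ to a scalar independent of $c$. The remaining integral is a polynomial in $b,c,c^{-1}$, homogeneous of degree
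\[
3h+3(m-1)-m-(3h-3+m)=m.
\]
So it is $O(c^m)$. The same holds at $\infty$, with $a$ and $b$ exchanged. The valences add up to twice the number of edges, so every graph is $O(1)$. This proves (\ref{con}).

Now let $\TT=(\CC^*)^3$ have the basis of weights $\alpha,\beta,\gamma$. Let $Y_j$ be a copy of $X\times\CC^2$ on which $\TT$ acts by (\ref{wts}), with $(a,b,c)=(a_j,b_j,c_j)$ from Table \ref{tab:ten}. The fan of $Y_j$ is the cone over a triangulated lattice polytope $\Delta_j\subset\RR^4\times\{1\}$. The weights (\ref{wts}) have zero sum and include a basis of the weights of $\TT$. Hence the cocharacters of $\TT$ form a primitive sublattice of rank three in $\ZZ^4\times\{0\}$. After a change of basis in $\ZZ^4$, their embedding is the same for all $j$.

A translation of $\Delta_j$ by $w_j\in\ZZ^4$ is induced by a shear of $\ZZ^5$ which fixes $\ZZ^4\times\{0\}$, so it does not affect this embedding. Choose the $w_j$ far apart. Then the ten fans meet only at the origin, and their union is a fan. We define $Y$ as its toric variety.

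The variety $Y$ is smooth and connected, being the union of the $Y_j$ along their common open torus. It carries an action of $\TT$ and a nowhere vanishing $\TT$-invariant volume form, because all rays are generated at height one. It is also quasi-projective. Indeed, take a strictly convex piecewise linear function on each translated polytope, and add to it the affine function tangent to $|w|^2$ at $w_j$. For distant $w_j$ the result is strictly convex on the whole fan.

The height defines a regular function on $Y$ which vanishes exactly off the open torus. This function is constant on a connected compact curve. The constant is zero, since the open torus is affine. The complement of the open torus is a disjoint union of ten closed pieces, one in each $Y_j$. So every non-constant stable map lands in one $Y_j$, and its class is a multiple of the class of $\PP^1\subset Y_j$. These ten classes are independent, as one sees by pairing them with toric divisors.

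Therefore the potential (\ref{GW}) of $Y$ is the sum of the potentials of the $Y_j$. By (\ref{con}) it equals (\ref{Phi}), degree by degree. The manifold does not depend on the gauge group, which enters only through the equivariant parameters and the values of the $Q_j$.

\section{Partition function as a ratio of double sine functions}\label{sec:double}

By (\ref{dict}), a representation of order at most two exists if and only if $f$ is a sum of terms $p/[a]$, with $p\in\EE$ and arbitrary real $a\neq0$. We show that this is equivalent to (\ref{crit}).

Suppose that (\ref{crit}) holds. Because of
\begin{equation}\label{add}
[u+u']=e^{u'x/2}[u]+e^{-ux/2}[u'],
\end{equation}
the ideal of $\EE$ generated by $[a]$ and $[b]$ contains $[u]$ for all $u\in\ZZ a+\ZZ b$. Hence
\[
[2t-\alpha]\in([\alpha],[\beta]),\qquad[2t-\beta]\in([\beta],[\gamma]),\qquad[2t-\gamma]\in([\gamma],[\alpha]).
\]
No generator is common to all three ideals. So the numerator of $f$ is a sum of terms, each divisible by a product of two different factors of the denominator. This gives the required form.

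For the converse we use a twist. Let $\chi:\RR\to\CC^*$ be a group homomorphism, not necessarily continuous. The exponentials are linearly independent, so $e^{ux}\mapsto\chi(u)e^{ux}$ is an automorphism of $\EE$ and of its field of fractions. For $u\neq0$, the image of $[u]$ has a simple zero at $x=0$ if $\chi(u)=1$, and no zero there otherwise. Thus every twist of a sum of terms $p/[a]$ has at most a simple pole at $0$.

Suppose now that, say, $2\gamma\notin\ZZ\alpha+\ZZ\beta$. Characters of a discrete abelian group separate points, so there is $\chi$ with $\chi(\alpha)=\chi(\beta)=1$ and $\chi(2\gamma)\neq1$. Then
\[
\chi(2t-\alpha)=\chi(2t-\beta)=\chi(2\gamma)\ne1,\qquad\chi(2t-\gamma)=\chi(\gamma)\neq1.
\]
So the twist of $f$ has a double pole at $0$, and there is no representation of order two. The criterion is proved.

Let us solve (\ref{crit}). If $\alpha,\beta,\gamma$ are integers without a common factor, it says that the greatest common divisor of any two of them is $1$ or $2$. If they are linearly independent over $\QQ$, it fails. In the remaining case all integer relations between them are multiples of a primitive one, $l_1\alpha+l_2\beta+l_3\gamma=0$. Then (\ref{crit}) says that each $l_i$ is $\pm1$ or $\pm2$. Up to permutations and an overall sign there are eight such primitive triples, and each of them implies (\ref{crit}) on its whole line. They give the three lines (\ref{triv}) and the five lines of Table \ref{tab:five}.

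\begin{table}[h]\caption{The non-trivial double sine lines}\label{tab:five}
\begin{tabular}{|c|l|c|l|c|l|}
\hline Line & Equation & $k$ & $A$ & $(m,n)$ & Some algebras\\
\hline $Exc$ & $\gamma=2\alpha+2\beta$ & 2 & $5\alpha+6\beta$ & $(6,5)$ & $G_2,F_4,E_6,E_7,E_8$\\
\hline $F$ & $\gamma=\alpha+\beta$ & 3 & $3\alpha+4\beta$ & $(4,3)$ & $SU(4),SO(10),E_6$\\
\hline $T$ & $\gamma=\alpha+2\beta$ & 3 & $4\alpha+5\beta$ & $(3,4)$ & $Sp(6),SU(6),SO(12),E_7$\\
\hline $K$ & $2\gamma=\alpha+2\beta$ & 4 & $2\alpha+2\beta+\gamma$ & $(3,3)$ & $SU(3),SO(7),SO(9),F_4$\\
\hline $L$ & $2\gamma=\alpha+\beta$ & 5 & $2\alpha+3\beta$ & $(3,2)$ & $SO(5),SU(6),SO(14)$\\
\hline
\end{tabular}
\end{table}

The names $F$, $T$ and $K$ come from \cite{Map}, where these lines, and also (\ref{triv}), appear in the study of points with entire $f$. The line $T$ contains the subexceptional series.

On each of the five lines, the numbers $2t-\alpha$, $2t-\beta$, $2t-\gamma$ are, in some order, $k\gamma$, $A$ and $m\alpha+n\beta$. So $f(x)=-\phi(x)-\phi(-x)$, where by (\ref{add})
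\[
\phi=\frac{[k\gamma]}{[\gamma]}\,\frac{e^{Ax/2}[m\alpha+n\beta]}{[\alpha][\beta]}
=\frac{[k\gamma]}{[\gamma]}\left(\frac{[m\alpha]}{[\alpha]}\,\frac{e^{(A+n\beta)x/2}}{[\beta]}+\frac{[n\beta]}{[\beta]}\,\frac{e^{(A-m\alpha)x/2}}{[\alpha]}\right).
\]
We have $[ku]/[u]=\sum_{l\in I_k}e^{lux/2}$, where $I_k$ consists of $1-k,3-k,\dots,k-1$. Thus $f$ is a sum of terms $-[v]/[a]$. By (\ref{block}), each of them contributes the factor
\[
D(v|a)=S_2\left(\frac{|a|+|v|}{2}\,\Big|\,|a|,2\delta\right)^{\sgn(av)}.
\]
The answer on all five lines is
\begin{equation}\label{five}
Z\doteq\prod_{l\in I_k}\ \prod_{p\in I_m}D(A+n\beta+l\gamma+p\alpha\,|\,\beta)\prod_{q\in I_n}D(A-m\alpha+l\gamma+q\beta\,|\,\alpha).
\end{equation}
As in (\ref{main}), the constant is fixed by $Z=1$ at $\delta=t$.

\section{Lines with a single topological string}\label{sec:one}

We say that $Z$ has the form of a \emph{single refined string} if it has a sine representation with only one pair of periods $(a,b)$ besides $2\delta$. By (\ref{dict}) this means
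\begin{equation}\label{one}
f=\frac{p}{[a][b]},\qquad p\in\EE.
\end{equation}
The string is \emph{unrefined} if $a=b$. Note that $[a]$ divides $[ka]$ in $\EE$ for integer $k$. So this definition also allows double sines, and periods commensurable with $a$ and $b$ respectively. In particular it allows the crosscap terms of the $SO/Sp$ theory.

Consider an irrational point. We may assume $f\neq0$, since the line $f=0$ is among both (\ref{triv}) and (\ref{fam}). As in \cite{Map}, say that $\gamma$ \emph{cancels} if one of $2t-\alpha$, $2t-\beta$, $2t-\gamma$ lies in $\ZZ\gamma$. Up to exchanging $\alpha$ and $\beta$, this is exactly condition (\ref{fam}). If $\gamma$ cancels, then (\ref{one}) holds with $(a,b)=(|\alpha|,|\beta|)$. If it does not, then $f$ has a pole at $x=2\pi i/\gamma$, and (\ref{one}) forces $a$ or $b$ to lie in $\ZZ\gamma$. The same applies to $\alpha$ and $\beta$. Now assume (\ref{one}). There are two cases.

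\emph{Two parameters are commensurable.} Let $\alpha,\beta\in\ZZ u$, so that $\gamma\notin\QQ u$. The numerator of $f$ does not vanish at $x=2\pi i/u$, so $f$ has a double pole there. Hence both $a$ and $b$ lie in $\ZZ u$, and $\gamma$ must cancel. Since $\gamma\notin\QQ u$, we have $n=0$ in (\ref{fam}), and the point is on a classical line. Conversely, on these lines one can take $a=b$ to be a common multiple of $\alpha$ and $\beta$.

\emph{No two parameters are commensurable.} Each of $a,b$ lies in at most one of $\ZZ\alpha$, $\ZZ\beta$, $\ZZ\gamma$. So some parameter cancels, which proves (\ref{fam}). If $a=b$, then two parameters cancel, say $\beta$ and $\gamma$. The rational relation between the parameters is unique up to scale and involves all three of them. Write it as $2\alpha+l\beta+l'\gamma=0$. Cancellation of $\gamma$ means that $l$ is $1$, $2$ or $4$, and that $l'$ is an integer, even if $l=4$. Cancellation of $\beta$ means the same with $l$ and $l'$ exchanged. This leaves
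\[
(l,l')=(2,2);\qquad(1,2),\ (2,1),\ (4,4);\qquad(1,1),\ (2,4),\ (4,2).
\]
The three groups are, up to permutations, the three lines (\ref{triv}). Conversely, $f\in\EE$ on those lines. This completes the proof of result 5.

The exceptional line is the case $n=1$ of the first family (\ref{fam}). So its two couplings, found in \cite{SGV}, combine into one refined string, as shown in \cite{M20}, but not into one unrefined string. This statement concerns finite products valid along the line. It says nothing about a formula valid only at an isolated point such as $E_8$, where $f\in\EE$.

\section{Refined Chern-Simons theory}\label{sec:ref}

For simply laced algebras the refined partition function is $W_{f_y}(\delta)/W_{f_y}(yt)$ \cite{KS,AM21}. Here $y>0$ is the refinement parameter, $\delta=\kappa+yt$, and
\[
f_y=\frac{[\alpha-2yt][y\beta-2yt][y\gamma-2yt]}{[\alpha][y\beta][y\gamma]}.
\]
\emph{The function $W_{f_y}$ has a sine representation of order at most three at every point of Vogel's plane if and only if $2y\in\ZZ$.}

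The criterion (\ref{dict}) applies to $f_y$ without change. Let $M=\ZZ\alpha+\ZZ y\beta+\ZZ y\gamma$. If $2y\in\ZZ$, then $\alpha-2yt\in M$. By (\ref{add}), the numerator of $f_y$ lies in the ideal $([\alpha],[y\beta],[y\gamma])$, so $f_y$ is a sum of terms with two denominators.

If $2y\notin\ZZ$, choose $y\beta$ and $y\gamma$ linearly independent over $\QQ$ modulo $\QQ\alpha+\QQ y\alpha$. Then $2yt\notin M$, and there is a character $\chi$, trivial on $M$, with $\chi(2yt)\ne1$. The twist of $f_y$ by $\chi$ has a triple pole at $0$. This is impossible for a sum of terms with two denominators, so quadruple sines are necessary in this case.

\section{Conclusion}

The triple sine representation and the GV form of the Chern-Simons partition function hold on the whole Vogel plane. The special lines are distinguished by further simplifications, to double sines or to a single string, and we have listed all of them.

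For the partition function on $S^3$, the question of \cite{SGV} about a universal topological string has a positive answer on a fivefold. This is an equality of partition functions, and it is not a full duality. The manifold $Y$ was built to match the answer, its curves do not feel how its ten charts are glued, and we have not obtained it from $T^*S^3$ by a geometric transition. We have also not treated Wilson loops or constant maps to $Y$.

The identity (\ref{key}) breaks the permutation symmetry, so one may hope for a more canonical geometry. Here is a hint. For $(\epsilon_1,\dots,\epsilon_5)=(\alpha,\beta,\gamma,t,-2t)$, whose sum is zero,
\[
1+f=-[2t]^2\,\frac{\sum_{i=1}^5[2\epsilon_i]}{\prod_{i=1}^5[\epsilon_i]}.
\]
Indeed, by (\ref{prod}), after multiplication by $[\alpha][\beta][\gamma]$ both sides become
\[
[t]-[5t]+\sum_{u=\alpha,\beta,\gamma}\big([t+2u]-[t-2u]\big).
\]
The fraction above is, up to sign, the index of eleven-dimensional supergravity on $\CC^5$ \cite{NO}. We do not know a physical explanation of this identity.

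\end{document}
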